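\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem~\ref{main}}

\title{A short proof of Howie's characterisation\\ of alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Howie's theorem that alternating knots are detected by the Euler characteristics and boundary slopes of two spanning surfaces. The projection sphere is found in the boundary of a regular neighbourhood of the two surfaces, and the knot is moved onto it by sliding a longitude across a family of disjoint disks.
\end{abstract}

\renewcommand{\thesubsection}{\arabic{subsection}}

\subsection{Introduction}\label{intro}

Let $K\subset S^3$ be a knot with closed tubular neighbourhood $N$, and let $X$ be the closure of $S^3\setminus N$. A longitude is a simple closed curve on $\partial X$ which crosses a meridian once; every longitude is isotopic to $K$. A spanning surface is a compact, properly embedded surface in $X$, orientable or not, whose boundary is a single longitude. We write $i(\partial\Sigma,\partial\Sigma')$ for the minimal geometric intersection number of the boundaries of two spanning surfaces. We work in the piecewise linear category.

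Fox asked for a description of alternating knots which does not mention diagrams. Answers were found independently by Greene~\cite{greene} and Howie~\cite{howie}. Our purpose is to give a simpler proof of Howie's.

\begin{mainthm}[Howie]
A non-trivial knot $K\subset S^3$ has an alternating diagram if and only if its exterior contains connected spanning surfaces $\Sigma$ and $\Sigma'$ with
\[\chi(\Sigma)+\chi(\Sigma')+\tfrac{1}{2}i(\partial\Sigma,\partial\Sigma')=2.\tag{$\star$}\]
\end{mainthm}

The known proofs turn $\Sigma\cup\Sigma'$ itself into the projection sphere. Howie shows that each arc of intersection is modelled on a crossing, and collapses these arcs to obtain an immersed sphere. He removes its double curves by an induction on a growing family of spheres, restores the crossings, and then checks that they alternate. Greene uses the same model of a crossing, and relies on the Gordon--Litherland form and the signature both to remove loops of intersection and to prove alternation. The collapsing construction is also the one used by Ito~\cite{ito}, Kim~\cite{kim} and Kindred~\cite{kindred}. Howie reports a different argument in his thesis~\cite{thesis}, which assumes that both surfaces are $\pi_1$-essential; we have not consulted it.

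We look instead at a regular neighbourhood $W$ of $N\cup\Sigma\cup\Sigma'$. The left side of $(\star)$ is just $\chi(W)$, and $\partial W$ is an embedded surface however $\Sigma$ and $\Sigma'$ meet. After the usual innermost disk argument, one count finds a sphere in $\partial W$. The knot then appears on this sphere as a chain of overpasses and underpasses with one crossing each, so that it is visibly alternating. No collapsing, immersed surface, model of a crossing, or signature is needed to construct the diagram.

Several ingredients are borrowed. The division of $\partial X$ into squares is Howie's boundary quadrangulation. The orientation argument in Lemma~\ref{disks} is the familiar parity rule~\cite{hatcher,cgls}, which Howie uses to show that arcs are standard. Menasco~\cite{menasco} showed that the checkerboard surfaces cut an alternating knot complement into two balls, each carrying a copy of the diagram (see also~\cite{alr}), and our proof can be read as running that construction backwards. Apart from elementary facts about surfaces and Euler characteristics, we use only Alexander's theorem~\cite{alexander} that a $2$-sphere in $S^3$ bounds a ball on each side, so that any $2$-sphere can serve as a projection sphere.

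In Section~\ref{nbhd} we describe $W$, and in Section~\ref{charac} we prove Theorem~\ref{main}.

\subsection{Neighbourhoods of Spanning Surfaces}\label{nbhd}

Let $\Sigma$ and $\Sigma'$ be connected spanning surfaces with $i(\partial\Sigma,\partial\Sigma')>0$. In general position the points of $\partial\Sigma\cap\partial\Sigma'$ are paired by arcs of intersection, so $i(\partial\Sigma,\partial\Sigma')=2n$ for some integer $n\geq1$. The two boundaries therefore have classes $\lambda\pm n\mu$, where $\mu$ is a meridian and $\lambda$ is a suitable longitude.

Choose coordinates $(x,y)\in\mathbb{R}/2n\mathbb{Z}\times\mathbb{R}/2\mathbb{Z}$ on $\partial X$ in which the horizontal circles are parallel to $\lambda$ and the vertical circles bound disjoint meridian disks of $N$. Isotope the surfaces so that they are transverse and
\[\partial\Sigma=\{y=x\},\qquad\partial\Sigma'=\{y=-x\}.\]
These curves meet at the points $v_k=(k,k)$ for $k\in\mathbb{Z}/2n\mathbb{Z}$, so $\Sigma\cap\Sigma'$ consists of $n$ arcs and some loops. They cut $\partial X$ into $2n$ squares. The square centred at $(k,k+1)$ has $v_{k-1}$ and $v_{k+1}$ as its left and right vertices, and $v_k$ as both its top and its bottom vertex.

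\begin{lemma}\label{loops}
The surfaces can be replaced by connected transverse spanning surfaces, with the same boundaries and with Euler characteristics no smaller, such that no loop of intersection bounds a disk in either surface.
\end{lemma}

\begin{proof}
Suppose that a loop bounds a disk in, say, $\Sigma'$. An innermost such loop bounds a disk $E\subset\Sigma'$ with $E\cap\Sigma=\partial E$. Surgery on $\Sigma$ along $E$ removes this loop and raises $\chi(\Sigma)$ by $2$. It may also split off one closed component, which has Euler characteristic at most $2$ and which we discard. Repeat until no such loop remains.
\end{proof}

Now thicken $\Sigma$ and $\Sigma'$ to thin $I$-bundles $V$ and $V'$ in $X$, which cross each other in a neighbourhood of $\Sigma\cap\Sigma'$ with square cross-section. Put
\[W=N\cup V\cup V',\qquad F=\partial W.\]
We have $\chi(N)=0$ and $\chi(\Sigma\cup\Sigma')=\chi(\Sigma)+\chi(\Sigma')-n$. Also $N$ meets $\Sigma\cup\Sigma'$ in a $4$-regular graph with $2n$ vertices, which has Euler characteristic $-2n$. As $W$ is a compact $3$-manifold which deformation retracts to $N\cup\Sigma\cup\Sigma'$,
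\begin{equation}\label{euler}
\chi(F)=2\chi(W)=2\bigl(\chi(\Sigma)+\chi(\Sigma')+n\bigr).
\end{equation}

The surface $F$ meets $\partial X$ in slightly shrunken copies of the $2n$ squares. Let $Q_k$ be the one centred at $(k,k+1)$, and call it even or odd according to the parity of $k$. The rest of $F$ consists of \emph{sheets}, each of which covers a component of $\Sigma\setminus V'$ or $\Sigma'\setminus V$ once or twice. The sheets meet one another along \emph{creases}, which are arcs and circles running beside the arcs and loops of $\Sigma\cap\Sigma'$.

Each arc of $\Sigma\cap\Sigma'$ is the axis of a square prism in $V\cap V'$, whose four long edges are creases. The ends of the prisms are small diamonds around the points $v_k$, as in Figure~\ref{torus}. Let $h_k$ be the horizontal diagonal of the diamond at $v_k$; it joins $Q_{k-1}$ to $Q_{k+1}$. Let $v_{k^*}$ be the other end of the arc which starts at $v_k$.

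\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.7]
\begin{scope}
\clip (-1,0) rectangle (5,2);
\fill[black!12] (-1,0) rectangle (5,2);
\foreach \x/\y in {0/1,2/1,4/1,-1/0,1/0,3/0,5/0,-1/2,1/2,3/2,5/2}
  {\draw[fill=white] (\x-0.75,\y)--(\x,\y+0.75)--(\x+0.75,\y)--(\x,\y-0.75)--cycle;}
\foreach \x/\y in {-1/1,1/1,3/1,5/1,0/0,2/0,4/0,0/2,2/2,4/2}
  {\draw[fill=black!40] (\x-0.25,\y)--(\x,\y+0.25)--(\x+0.25,\y)--(\x,\y-0.25)--cycle;}
\draw[very thick] (-1,1)--(5,1);
\foreach \x in {0,2,4} {\draw[very thick,dashed] (\x,0)--(\x,2);}
\end{scope}
\foreach \x in {0,2,4} {\node at (\x+0.24,1.2) {$Q_{\x}$};}
\foreach \x in {1,3} {\node at (\x,0.28) {$Q_{\x}$};}
\foreach \x in {0,1,2,3,4} {\node[below] at (\x,0) {\small $x=\x$};}
\node[left] at (-1,1) {\small $y=1$};
\end{tikzpicture}
\caption{Part of $\partial X$, with top and bottom identified. The shaded strips lie in $V\cup V'$, and the dark diamonds are ends of prisms. The longitude $y=1$ is solid and the even meridians are dashed.}
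\label{torus}
\end{figure}

\begin{lemma}\label{disks}
For each $k$ there is a disk $D_k\subset W$ bounded by $h_k$ and an arc $u_k\subset F$. The arc $u_k$ leaves $Q_{k-1}$ along a crease, follows the vertical diagonal of $Q_{k^*}$, and arrives at $Q_{k+1}$ along another crease. The disk is the union of a rectangle in the prism from $v_k$ to $v_{k^*}$ and the meridian disk at $x=k^*$.
\end{lemma}

\begin{proof}
Take the rectangle which cuts the prism diagonally and has $h_k$ as one end. Its long sides are two opposite creases. In every diamond, the clockwise quarter turn from $\partial\Sigma$ to $\partial\Sigma'$ passes through the horizontal diagonal, and the anticlockwise one passes through the vertical diagonal. But $X$ is orientable and the two ends of a prism face in opposite directions, so a turn about its axis which is clockwise at one end is anticlockwise at the other. The far end of the rectangle is therefore the vertical diagonal of the diamond at $v_{k^*}$. Together with the vertical diagonal of $Q_{k^*}$, this makes up the meridian $x=k^*$. Attaching the disk which that meridian bounds in $N$ to the rectangle gives $D_k$.
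\end{proof}

\subsection{Characterisation}\label{charac}

\begin{theorem}[Howie]\label{main}
A non-trivial knot $K\subset S^3$ has an alternating diagram if and only if its exterior contains connected spanning surfaces $\Sigma$ and $\Sigma'$ with
\[\chi(\Sigma)+\chi(\Sigma')+\tfrac{1}{2}i(\partial\Sigma,\partial\Sigma')=2.\tag{$\star$}\]
\end{theorem}

\begin{proof}
The forward direction is the standard calculation (compare~\cite{curtis,howie}). Let $\Sigma$ and $\Sigma'$ be the checkerboard surfaces of an alternating diagram with $n$ crossings. They are connected, since each has connected boundary and no closed component. Between them they use $n+2$ disks and $2n$ bands, so $\chi(\Sigma)+\chi(\Sigma')=2-n$. As we travel along $K$, the normal direction pointing into $\Sigma$ switches between left and right at each crossing, passing below $K$ on an over-strand and above $K$ on an under-strand. Since the diagram alternates, these $2n$ half turns all have the same sense, and those of $\Sigma'$ have the opposite sense. So the two boundaries differ from the blackboard longitude by $n$ and $-n$ meridians. Hence $i(\partial\Sigma,\partial\Sigma')=2n$, and $(\star)$ holds.

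Conversely, suppose that $\Sigma$ and $\Sigma'$ satisfy $(\star)$. They are not disks, because $K$ is non-trivial, so $i(\partial\Sigma,\partial\Sigma')=2n>0$. Position them as in Section~\ref{nbhd}, apply Lemma~\ref{loops}, and form $W$ and $F$. By~\eqref{euler}, $\chi(F)\geq4$.

\medskip
\emph{The sphere.} Cut $F$ along its circular creases, and call the resulting components pieces. Their Euler characteristics add up to $\chi(F)$.

A piece which contains no square has $\chi\leq0$. Indeed, it is a single sheet, covering a component $C$ of $\Sigma\setminus V'$ or $\Sigma'\setminus V$ which misses $\partial X$. Since $\Sigma$ and $\Sigma'$ are connected, $C$ is not closed, so it suffices to see that $C$ is not a disk. If it were, it would adjoin the neighbourhood of a loop in $\Sigma$ or $\Sigma'$. An annular neighbourhood would contradict Lemma~\ref{loops}, and a M\"obius band would close up with $C$ to form a closed component.

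The arc $u_k$ joins $Q_{k-1}$ to $Q_{k+1}$ and misses the circular creases. So all the even squares lie in one piece, and all the odd squares lie in one piece. A connected surface has $\chi\leq2$, with equality only for the sphere. Since $\chi(F)\geq4$, these two pieces are distinct and both are spheres. Let $S$ be the one containing the even squares.

\medskip
\emph{The diagram.} For odd $k$ the arc $u_k$ starts on an even square, so it lies in $S$. It crosses $Q_{k^*}$, so $k^*$ is even. Thus $k\mapsto k^*$ is a bijection from the odd indices to the even ones. The disks $D_k$ with $k$ odd therefore use different prisms and different meridian disks, and are pairwise disjoint.

The longitude $y=1$ is isotopic to $K$. It is made up of the arcs $h_k$ with $k$ odd and the horizontal diagonals of the squares $Q_j$ with $j$ even. For odd $k$, it meets $D_k$ only in $h_k$ and at the centre of $Q_{k^*}$. Lift the interior of the horizontal diagonal of each even square $Q_j$ slightly out of $W$, and call the resulting arc $o_j$. The knot now meets $D_k$ only in $h_k$, so we may slide $h_k$ across $D_k$ to $u_k$, for every odd $k$. This isotopes $K$ to the closed curve
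\[o_0\,u_1\,o_2\,u_3\,\cdots\,o_{2n-2}\,u_{2n-1},\]
in which the $u_k$ are disjoint arcs on the sphere $S$ and the $o_j$ lie just above $S$.

Project this curve to $S$. The only double points are the centres of the even squares, where $o_{k^*}$ crosses over $u_k$. Each $o_j$ thus has exactly one crossing, at which it passes over, and each $u_k$ has exactly one, at which it passes under. The diagram is alternating.
\end{proof}

The diagram obtained has exactly $\frac12 i(\partial\Sigma,\partial\Sigma')$ crossings. The count of pieces also shows that $\chi(F)\leq4$ whether or not $(\star)$ holds, which recovers Howie's observation that the left side of $(\star)$ is at most $2$ for any two connected spanning surfaces. We have not reconsidered the version for links or the recognition algorithm, for which we refer to~\cite{howie}.

\end{document}
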